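# Rounding of the λ-transition in doped liquid sulfur: An exact account of the role of valence

Claude

*Autonomous unpublished manuscript*

## Abstract

Raman scattering has revealed that arsenic smears the polymerization transition of liquid sulfur, whereas selenium only displaces it. The usual interpretation regards both elements as initiators, although neither of them terminates a chain. Here the contrast is derived, without mean-field or scaling assumptions, for a three-dimensional lattice melt containing rings of all sizes. For explicit classes of bonding weights, a trivalent dopant makes the polymer content and the heat capacity analytic across the transition, however small its concentration. For all admissible weights, the area between the doped and neat polymerization curves is $\tfrac12 y\ln(1/y)+O(y)$, where $y$ is the number of dopant atoms per $S_8$ unit. An As atom therefore counts as one chain end, not three. In the solvable case the melt also demixes below an exactly located temperature, strictly lower than $T_\lambda$. A divalent dopant shears the polymerization curve and preserves the critical point.

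## 1. Introduction

Liquid sulfur changes at $T_\lambda\approx432$ K from a fluid of $S_8$ molecules into a living polymer. A central result of the Raman work reviewed by Yannopoulos [1] is that the polymer content $\phi(T)$ can be followed *in situ* [2]. It can then be converted into a heat capacity through

$$C_p=\Delta H_{\rm prop}\,\frac{d\phi}{dT},\tag{1}$$

where $\Delta H_{\rm prop}$ is the enthalpy of propagation. Applied to doped melts, the method showed that 0.5 at.% As already rounds the peak of $C_p$, while 5 at.% Se lowers $T_\lambda$ with little loss of sharpness [3].

Data of finite resolution cannot decide whether a rounded peak still hides a singularity. Nor do they explain why two neighbors in the periodic table act so differently. The aim of this article is to answer both questions within a microscopic model, and to obtain relations that Raman scattering can test. The theorems concern equilibrium states of that model. The few numerical estimates come from inserting published values into closed formulas.

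## 2. A short survey of doped sulfur and its models

The mass-action theory of Tobolsky and Eisenberg [4] was extended to S–Se mixtures by Tobolsky and Owen [5]. Ward and Myers [6] measured the lowering of $T_\lambda$ by both dopants. Wheeler and co-workers [7] identified polymerization with a magnetic critical point, at which chain ends act as a field. When large rings are admitted, the magnet is of Ising type [8].

These theories explain rounding by *monovalent* initiators, but arsenic creates junctions. For junctions, the mean-field theories of Drye and Cates and of Zilman and Safran [9] predict a different effect, namely phase separation. Recent simulations with machine-learned potentials [10,11] have clarified the polymerization mechanism, although they concern the neat element.

Several tools are borrowed here.

- The mapping of symmetric vertex models onto an Ising model in a field is due to Wu and to Šamaj and Kolesík [12]. It is a lattice version of the shift that removes a cubic term from a Landau free energy.
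- The self-dual surface of the four-coordinated vertex model, which appears in Section 5.1, is known from the same line of work [13].
- The exclusion of zeros of the partition function follows Ruelle [14]. Guo *et al.* [15] combined it with changes of basis for weights obeying a second-order recurrence.
- The treatment of Se uses the ideas of Syozi and Fisher on annealed impurities [16].

To my knowledge, the new results are the analyticity at fixed As content, including four-coordinated melts outside the Ising mapping, the area rule, and the exact separation of the As miscibility gap from $T_\lambda$.

## 3. A note on the lattice melt

Consider a periodic three-dimensional lattice of coordination $q\ge3$, with all nodes equivalent and all links equivalent. Examples are the Laves, diamond and simple cubic lattices ($q=3,4,6$). A periodic box contains $N$ nodes and $L=qN/2$ links.

Each link carries one $S_8$ unit. The unit is either a closed ring, of weight 1, or is opened between the two nodes, with weight $K=e^u\propto\exp(-\Delta H_{\rm prop}/RT)$. Thus $du=\Delta H_{\rm prop}\,dT/RT^2$. Throughout, $0<K<1$. The ends meeting at a node must bond to each other or to As atoms of activity $z$. Summing over the sets $\eta$ of open links gives

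$$Z=\sum_\eta K^{|\eta|}\prod_{\text{nodes }i}W_{k_i}(z),\qquad W_0=W_2=1,\quad W_1=0,\quad W_3=z,\tag{2}$$

where $k_i$ is the number of open links at node $i$. The power of $z$ counts As atoms.

The weights of crowded nodes, $k\ge4$, depend on packing. They are called *admissible* if:

- $W_k$ is a polynomial with non-negative coefficients, containing only powers of the same parity as $k$;
- $W_k(0)=1$ for even $k$, and $W_k'(0)>0$ for odd $k$.

One admissible choice is

$$W_{k+2}=zW_{k+1}+W_k,\tag{3}$$

so that $W_4=1+z^2$ and $W_5=2z+z^3$. These will be called *comb weights*. They count the divisions of a row of $k$ ends into groups of size $j\ge2$, each tied together by a comb of $j-2$ As atoms. For $q=3$ there is no choice to make, and the polymers are strictly self-avoiding.

The limit $p(u,z)=\lim L^{-1}\ln Z$ exists by the usual surface estimate, since for $z>0$ a slab of open links decouples its two sides. It is convex in $(u,\ln z)$. At a fixed number $y$ of As atoms per unit, i.e. atomic fraction $y/(8+y)$, the thermodynamic potential and the polymer content are

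$$F(u,y)=\inf_{z>0}\,[\,p(u,z)-y\ln z\,],\qquad \phi(u,y)=\partial F/\partial u .\tag{4}$$

The enthalpy is $\Delta H_{\rm prop}\phi$ plus a constant times $y$. Hence Eq. (1) is exact for the configurational heat capacity. The neat curve is denoted by $\phi_0(u)$.

Let $P(J,H)$ be the logarithm of the Ising partition function per node, in the infinite-volume limit, at coupling $J\ge0$ and field $H$. Let $m$ be the magnetization and $\varepsilon$ the nearest-neighbor correlation. The following established facts will be used.

- **(a)** For $H\ge0$, in the plus state, $m$ and $\varepsilon$ are non-negative and non-decreasing in $J$ and $H$. Moreover, $m$ is concave in $H>0$ [17].
- **(b)** There is a critical coupling $0<J_c<\infty$. Below it the susceptibility $\chi$ is finite, so that $m\le\chi H$. Above it the spontaneous magnetization $m_s$ is positive [18].
- **(c)** At $H=0$, every Gibbs state invariant under the lattice symmetries is a mixture of the plus and minus states [19]. These two states therefore give the one-sided derivatives of $P$.
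- **(d)** $K_c=\tanh J_c$ is at least the inverse of the connective constant. That constant is smaller than $q-1$ because the lattice contains cycles [20]. Hence

$$K_c>K_B\equiv\frac1{q-1}.\tag{5}$$

A monovalent additive of activity $h$ is represented by adding $h$ to each odd weight. For $z=0$, Eq. (2) is then the high-temperature expansion of the Ising model:

$$p=\tfrac2q\,[P(J,H)-\ln(2\cosh H)]-\ln\cosh J,\qquad \tanh J=K,\quad\tanh H=h.\tag{6}$$

Thus $p$ has a kink at $h=0$ for $K>K_c$, and none for $K<K_c$. This is the sharp λ-transition of the neat melt, and $K=K_c$ defines $T_\lambda$. By (c), $\phi_0$ is continuous.

## 4. Analysis of the partition function

### 4.1 Zeros and analyticity

Put $v_k=K^{k/2}W_k$ and

$$\Phi(X,Y)=\sum_k\binom qk v_kX^{q-k}Y^k .$$

Call $\Phi$ *stable* if, after some real orthogonal change of $(X,Y)$, the polynomial $\Phi(1,t)$ has degree $q$ and all its zeros satisfy ${\rm Re}\,t<0$.

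A *block* will mean a finite set of links such that every node it touches meets at least two of them. Any finite set of links can be enlarged to a block by adding cycles. A large box contains a number of node-disjoint translates of a given block that is proportional to $L$.

**Lemma 1.** *If $\Phi$ is stable at $(u,z)$ with $z>0$, then $p$ is analytic in $(u,z,h)$ near that point and $h=0$. Furthermore, $\partial^2p/\partial(\ln z)^2>0$, and $F$ is analytic in $(u,y)$ at $y=z\,\partial p/\partial z$.*

*Proof.* $Z$ is the contraction, along all links, of identical symmetric tensors with components $v_{i_1+\dots+i_q}$, where $i_j\in\{0,1\}$. It is therefore unchanged by an orthogonal change of basis. Pass to the basis in which $\Phi$ is stable, and then make the orthogonal change $t\to(1-t)/(1+t)$. Now $\Phi(1,t)\neq0$ for $|t|\le1$. This remains true in a complex neighborhood of the parameters, independent of the box.

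Give each half-link its own variable, and let $v_k'$ be the transformed weights. By the Grace–Walsh–Szegő theorem, the node polynomial $\sum_Sv'_{|S|}\prod_{j\in S}t_j$ has no zero when all $|t_j|\le1$. The same holds for the product over nodes.

As a function of the two variables of one link, this product has the form $a+bs+ct+dst$. Setting $s=t$ shows that $|d|<|a|$. Replacing it by $a+dt$, the Asano contraction, thus preserves the absence of zeros. Contracting every link and setting all variables to 1 yields $Z$, so $Z\ne0$.

The functions $L^{-1}\ln Z$ are consequently holomorphic in a fixed neighborhood, with real parts bounded above. They converge for real parameters with $h\ge0$. By Vitali's theorem the limit is analytic, and the derivatives converge as well.

The second derivative in $\ln z$ is the variance of the As number per link. Choose a block containing a link $e$ and all links adjacent to it. Take its disjoint translates, and condition on all links and As atoms outside them. The blocks are then independent.

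Whatever the conditioning, two states of a block are allowed: all links open, and all links except $e$ open. Give each node its minimal As content, zero for even degree and one for odd degree. The two states then differ by two As atoms. Their conditional probabilities are bounded below, since there are finitely many local situations. The variance is therefore at least a positive constant times $L$. The implicit function theorem, applied to Eq. (4), completes the proof. ∎

### 4.2 The magnetic equivalent of the comb weights

Write $z=2\sinh\theta$. Let $s=\sigma e^{\sigma\theta}$, where $\sigma=\pm1$ has probability $e^{-\sigma\theta}/(2\cosh\theta)$. Then $\langle s\rangle=0$ and $s^2=zs+1$, so the moments of $s$ are the weights (3). With an independent copy of $s$ on every node,

$$Z=\Big\langle\prod_{\text{links }ij}(1+Ks_is_j)\Big\rangle .$$

The link factor equals $G_\pm=1+Ke^{\pm2\theta}$ when both spins are $\pm1$, and $1-K$ when they differ. It can be written as $(1-K)\,e^{J(1+\sigma_i\sigma_j)}(G_+/G_-)^{(\sigma_i+\sigma_j)/4}$. This gives

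$$p=\ln(1-K)+J+\tfrac2q\,[P(J,H)-\ln(2\cosh\theta)],\tag{7}$$

$$e^{2J}=\frac{\sqrt{G_+G_-}}{1-K},\qquad H=\frac q4\ln\frac{G_+}{G_-}-\theta .\tag{8}$$

Set $\pi_\pm=Ke^{\pm2\theta}/G_\pm$, and let the subscript $\theta$ denote a derivative at fixed $K$. Then

$$J_\theta=\frac{\pi_+-\pi_-}2,\qquad H_\theta=\frac q2(\pi_++\pi_-)-1,\qquad \pi_++\pi_-=1+\frac{\sinh u}{\cosh u+\cosh2\theta}.\tag{9}$$

Since $u<0$, the last expression increases strictly with $\theta>0$. Thus $H$ is strictly convex for $\theta>0$. It starts from zero with slope

$$\gamma=\frac{(q-1)K-1}{1+K},\tag{10}$$

and its slope tends to $q/2-1>0$. For $K\ge K_B$, therefore, $H$ is positive and increasing. For $K<K_B$ it has exactly one positive zero, at which $H_\theta>0$.

Differentiating the partition function gives the two observables:

$$\phi=\frac{(\pi_++\pi_-)(1+\varepsilon)}4+\frac{(\pi_+-\pi_-)\,m}2-\frac{K(1-\varepsilon)}{2(1-K)},\tag{11}$$

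$$y=\tanh\theta\,\Big[(1+\varepsilon)J_\theta+\tfrac2q\,(mH_\theta-\tanh\theta)\Big].\tag{12}$$

## 5. Arsenic

### 5.1 Loss of the singularity

**Theorem 1.** *Let $K_B\le K<1$, a range that contains $K_c$ in its interior.*

*(i) For comb weights on any of the lattices, $F$, $\phi$ and $C_p$ are analytic at every $y>0$ below the maximal As content. The polymer content increases strictly with $y$, and $\phi(u,y)>\phi_0(u)$.*

*(ii) For $q=4$ and arbitrary admissible weights, $F$, $\phi$ and $C_p$ are analytic wherever $z>0$ and*

$$\tfrac23z^2<W_4(z)\le z^2+K^{-2}.\tag{13}$$

*This includes all sufficiently small $y>0$.*

*In both cases the kink in $h$ is absent.*

*Proof of (i).* Here $\Phi=\langle(X+\sqrt K\,sY)^q\rangle$. The vectors $(1,\pm\sqrt K e^{\pm\theta})$ have squared lengths $G_\pm$. With the $X$ axis along their bisector,

$$\Phi\propto e^{H}(X+\tau Y)^q+e^{-H}(X-\tau Y)^q,\qquad\tau>0 .$$

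Because $H>0$, the polynomial $\Phi(1,t)$ has degree $q$. Its zeros obey $|1+\tau t|<|1-\tau t|$, that is, ${\rm Re}\,t<0$. Lemma 1 applies at every $z>0$, and $y$ increases strictly with $z$. Also $y\to0$ as $z\to0$, because $p$ is convex, non-decreasing and bounded below in $\ln z$.

Both $J$ and $H$ increase with $\theta$. By (a) and Eq. (9), each of the three terms of Eq. (11), taken with its sign, is non-decreasing in $\theta$. The first increases strictly.

*Proof of (ii).* Now

$$\Phi=X^4+KY^2\,(6X^2+4z\sqrt K\,XY+W_4KY^2).$$

The left inequality in (13) makes $\Phi$ positive definite. It is then a product of two positive definite real quadratic forms. On the circle $(X,Y)=(\cos\alpha,\sin\alpha)$, write them as $a_j+{\rm Re}(b_je^{-2i\alpha})$, with $a_j>|b_j|$. A rotation multiplies $b_1$ and $b_2$ by a common phase.

Suppose that $b_1$ and $b_2$ do not lie on one line through the origin. A rotation then makes both imaginary parts positive. Each factor of $\Phi(1,t)$ becomes

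$$(a_j+{\rm Re}\,b_j)+2\,({\rm Im}\,b_j)\,t+(a_j-{\rm Re}\,b_j)\,t^2 .$$

A quadratic with positive coefficients has its zeros in ${\rm Re}\,t<0$, so $\Phi$ is stable.

It remains to exclude the collinear case. In that case a rotation makes both $b_j$ real, and hence makes $\Phi$ even in $\alpha$. Expand

$$\Phi=\Phi_0+{\rm Re}(\Phi_2e^{-2i\alpha})+{\rm Re}(\Phi_4e^{-4i\alpha}).$$

The quantity $D={\rm Im}(\Phi_2^2\,\overline{\Phi_4})$ is invariant under rotations, and it vanishes when $\Phi$ is even. In the original basis, $2\Phi_2=1-v_4+2iv_3$ and $8\Phi_4=1-6v_2+v_4-4iv_3$. Therefore

$$\frac{4D}{v_3}=(3K-1)(W_4K^2-1)-2z^2K^3\le z^2K^2(K-1)<0,$$

where $K\ge1/3$ and the right inequality in (13) were used. The collinear case cannot occur, and Lemma 1 applies. Finally, $W_4(0)=1<K^{-2}$, so (13) holds for small $z$, and hence for small $y$. ∎

Condition (13) holds at all concentrations if $W_4=1+cz^2$ with $2/3\le c\le1$. If As–As bonds are forbidden ($W_4=1$), it holds for $z^2<3/2$. Stability is an open property, so a sufficiently small density of radical ends does not restore the singularity.

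Equation (10) exposes the mechanism. In the ring-free Bethe approximation the transition lies at $K_B$, exactly where As exerts no field to first order. Rings move the transition to $K_c>K_B$, where the field is positive. Pictorially, a junction with two arms closed into a ring terminates the chain attached to its third arm.

### 5.2 The area between the doped and neat curves

The next result needs no restriction on $q$ or on the admissible weights.

**Theorem 2.** *Fix $K_1<K_c<K_2<1$, and let $u_j=\ln K_j$. As $y\to0$,*

$$\frac{\Delta H_{\rm prop}}R\int_{T_1}^{T_2}\frac{\phi-\phi_0}{T^2}\,dT=\int_{u_1}^{u_2}(\phi-\phi_0)\,du=\frac y2\ln\frac1y+O(y).\tag{14}$$

*Moreover, there is a constant $C$ such that, for small $y$ and $u\pm\delta\in[u_1,u_2]$ with $\delta>0$,*

$$\phi_0(u-\delta)-\frac{S}{\delta}\le\phi(u,y)\le\phi_0(u+\delta)+\frac{S}{\delta},\qquad S=\frac y2\ln\frac1y+Cy.\tag{15}$$

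*Both statements also hold for a monovalent dopant at concentration $y$.*

*Proof.* Let $\Delta p=p(u,z)-p(u,0)$. The first task is to show that, for small $z$ and suitable positive constants,

$$cz^2\le\Delta p(u,z)\le Cz\ \text{ on }[u_1,u_2],\qquad \Delta p(u_1,z)\le Cz^2,\qquad \Delta p(u_2,z)\ge cz .\tag{16}$$

For comb weights, Eq. (8) gives $J=J_0+O(\theta^2)$ with $\tanh J_0=K$, and $H=\gamma\theta+O(\theta^3)$. Since $P$ is Lipschitz continuous,

$$\Delta p^{\rm comb}=\tfrac2q\,[P(J_0,|\gamma|\theta)-P(J_0,0)]+O(\theta^2).$$

The bracket never exceeds $|\gamma|\theta$. At $K_1$ it is at most $\chi\gamma^2\theta^2/2$, by (b). At $K_2$ it is at least $m_s\gamma\theta$, and $\gamma>0$ by Eq. (5).

For general admissible weights, comparison of lowest-order coefficients gives constants $a,b>0$ such that, for all $k$ and small $z$,

$$\frac{W_k^{\rm comb}(az)}{1+bz^2}\le W_k(z)\le(1+bz^2)\,W_k^{\rm comb}(z/a).$$

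All terms of Eq. (2) are non-negative. Hence $\Delta p(z)$ lies between $\Delta p^{\rm comb}(az)-O(z^2)$ and $\Delta p^{\rm comb}(z/a)+O(z^2)$. This proves (16), apart from the lower bound $cz^2$.

For that bound, choose two distant nodes and a path joining them. For each pair of links at either node, choose a cycle through that pair which avoids the other node. Enclose the path and the cycles in a block.

Start from any configuration with all degrees even, and exchange open and closed links along the path. Exactly the two chosen nodes become odd. If one of them has degree 1, make the same exchange along the cycle through two of its closed links. Its degree becomes 3, and no parity changes. The result is an allowed state with exactly two As atoms.

Consequently, for every outside configuration compatible with the neat melt, doping multiplies the partition sum of the block by at least $1+c'z^2$. Even nodes outside the blocks satisfy $W_k(z)\ge W_k(0)$. Multiplying over disjoint blocks gives $\Delta p\ge cz^2$.

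Next consider

$$\Delta F(u,y)=F(u,y)-p(u,0)=\inf_z\,[\Delta p-y\ln z].$$

Let (16) hold for $z\le z_0$. By convexity and (16), the slope of $\Delta p$ in $\ln z$ is bounded below by a positive constant for $z\ge z_0$. For small $y$ the infimum is therefore attained at $z\le z_0$.

An upper bound $\Delta p\le Cz^n$, evaluated at $z=y^{1/n}$, gives $\Delta F\le(y/n)\ln(1/y)+Cy$. A lower bound $\Delta p\ge cz^n$ gives, on minimizing, $\Delta F\ge(y/n)[1+\ln(cn/y)]$. Hence

$$\Delta F(u_1,y)=\tfrac12y\ln\tfrac1y+O(y),\qquad\Delta F(u_2,y)=y\ln\tfrac1y+O(y).$$

Throughout $[u_1,u_2]$, $\Delta F$ lies between these two values, up to $O(y)$.

Since $F$ is convex in $u$, it is the integral of $\phi$, and Eq. (14) follows by subtraction. On any subinterval, the integral of $\phi-\phi_0$ is at most $S$ in absolute value. Both curves are non-decreasing, so

$$\delta\,\phi(u,y)\le\int_u^{u+\delta}\phi\,du\le\delta\,\phi_0(u+\delta)+S .$$

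The interval $[u-\delta,u]$ gives the other half of (15).

For a monovalent dopant, (16) follows in the same way from Eq. (6), the pair of odd nodes being created by switching a single link. The rest of the proof is unchanged. ∎

The leading term of Eq. (14) is independent of the lattice, the crowded-node weights, the critical exponents and the limits of integration. It therefore accumulates in an arbitrarily narrow neighborhood of $T_\lambda$. A displacement of the curve proportional to $y$ could contribute only $O(y)$.

The logarithm reflects a change in the law of solubility. Below $T_\lambda$, dilute As atoms occur in pairs and $y$ scales as $z^2$. Above it they dissolve singly and $y$ scales as $z$. If each As atom were counted as three independent chain ends, the area would be $\tfrac32y\ln(1/y)$, three times the correct value.

For orientation, take $\Delta H_{\rm prop}/R\approx1600$ K [4]. At 0.5 at.% As, $y=0.040$ and the leading term is 0.065. This corresponds to $\int(\phi-\phi_0)\,dT\approx8$ K. The figure is only an order of magnitude, since the $O(y)$ term is not negligible at this concentration. A proper test would plot the area divided by $y$ against $\ln(1/y)$ and look for the limiting slope $1/2$.

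### 5.3 Demixing below the transition

**Theorem 3.** *For comb weights, define $\psi^*>0$ and $K^*$ by*

$$\frac{\sinh(q\psi^*/2)}{\sinh((q-2)\psi^*/2)}=e^{2J_c},\qquad K^*=\frac{\sinh\psi^*}{\sinh((q-1)\psi^*)}.\tag{17}$$

*Then $K^*<K_B<K_c$. The melt has exactly one miscibility gap for each $K<K^*$, and none for $K>K^*$. For $q=4$, $K^*=(1-K_c)^2/4K_c$, and the coexisting compositions are*

$$y_\pm=\frac{1-3K}{2(1-K)^2}\Big[\varepsilon-K\pm m_s\sqrt{(1-3K)(1+K)}\Big],\tag{18}$$

*where $\varepsilon$ and $m_s$ are evaluated at zero field and $e^{4J}=1+1/K$.*

*Proof.* A gap is a jump of $y$ as a function of $z$. If $H\ne0$, the form $\Phi$ is stable by the proof of Theorem 1(i), with $Y\to-Y$ when $H<0$. A jump therefore requires $H=0$, which occurs at one activity for each $K<K_B$ and at none otherwise.

With $\psi=2\theta/q$, the condition $H=0$ reads $G_+=e^{2\psi}G_-$. Solving for $K$ and inserting the result into Eq. (8) gives

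$$K=\frac{\sinh\psi}{\sinh((q-1)\psi)},\qquad e^{2J}=\frac{\sinh(q\psi/2)}{\sinh((q-2)\psi/2)} .$$

The ratio $\sinh a\psi/\sinh b\psi$ increases strictly for $a>b>0$, because $x\coth x$ does. As $\psi$ grows from zero, $K$ thus falls from $K_B$ to 0, while $\tanh J$ rises from $K_B$ to 1. By Eq. (5), $J$ crosses $J_c$ at a unique $\psi^*>0$.

By (c), the two one-sided values of $y$ are given by Eq. (12) with $m=\pm m_s$. Since $H_\theta>0$, they differ for $J>J_c$ and coincide for $J<J_c$.

For $q=4$ the curve becomes $e^{2J}=2\cosh\psi$ and $K=1/(e^{4J}-1)$, which gives $K^*$. Along it,

$$\tanh\theta=\frac{\sqrt{(1-3K)(1+K)}}{1-K},\qquad J_\theta=\frac{\tanh\theta}{2(1+K)},\qquad H_\theta=\frac{1-3K}{1-K}.$$

Substitution into Eq. (12) gives Eq. (18). ∎

This result reconciles the observed rounding [3] with junction-induced demixing [9]. If $K_c$ is replaced by its ring-free value $K_B$, then $\psi^*=0$ and the gap reaches the λ-point. Rings detach the gap from that point and leave a smooth crossover in its place.

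On the diamond lattice, $K_c\approx0.354$ and the critical value of $\varepsilon$ is about 0.43 [21]. With the enthalpy used above, the top of the gap lies near 412 K and 0.2 at.% As. I know of no observation of such a gap. The model omits compact As–S cages and rings, which may move it or hide it below the freezing point.

## 6. Selenium

A divalent atom replaces sulfur without changing the connectivity. Let each of the eight positions of a unit hold Se with weight $w$ in a closed ring and $\kappa w$ in an open unit, with $\kappa$ constant. The Se fractions in rings and in polymer are

$$\xi=\frac w{1+w},\qquad\zeta=\frac{\kappa w}{1+\kappa w}.$$

The overall atomic fraction is $x=(1-\phi)\xi+\phi\zeta$. For $0<x<1$, this equation determines $w$ as an analytic function of $\phi$. Define $g_x(\phi)=8\ln[(1+\kappa w)/(1+w)]$.

**Theorem 4.** *The doped curve is the image of the neat curve under the analytic shear*

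$$(u',\phi)\mapsto(u'-g_x(\phi),\,\phi).$$

*The doped melt passes through the neat critical state at exactly one temperature, with unchanged critical polymer content. Wherever $\phi_0'(u')$ exists and is positive,*

$$\Big(\frac{d\phi}{du}\Big)^{-1}=\frac1{\phi_0'(u')}+r,\qquad r=\frac{8(\zeta-\xi)^2}{(1-\phi)\,\xi(1-\xi)+\phi\,\zeta(1-\zeta)}.\tag{19}$$

*The area between the two curves is $O(x)$.*

*Proof.* Summing over the Se positions gives link weights $(1+w)^8$ and $K(1+\kappa w)^8$. The open links are therefore distributed exactly as in the neat melt at $u'=u+g_x(\phi)$, and $\phi=\phi_0(u')$.

At fixed $x$,

$$\frac{d\ln w}{d\phi}=-\frac{\zeta-\xi}{(1-\phi)\xi(1-\xi)+\phi\zeta(1-\zeta)},\qquad \frac{dg_x}{d\ln w}=8(\zeta-\xi).$$

Thus $g_x'=-r\le0$. The map $u'\mapsto u'-g_x(\phi_0(u'))$ is continuous and strictly increasing, so the value $u'=\ln K_c$ is reached exactly once. Differentiation gives Eq. (19). Finally, $g_x=O(x)$ uniformly in $\phi$, and $\phi_0$ is monotone and bounded, so the area is $O(x)$. ∎

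The single parameter $\kappa$ can be fixed from the reported $T_\lambda\approx383$ K at 15 at.% Se [1,6]. Neglecting the small critical polymer content,

$$\frac{\Delta H_{\rm prop}}R\Big[\frac1{T_\lambda(x)}-\frac1{T_\lambda(0)}\Big]=8\ln[1+(\kappa-1)x],$$

which gives $\kappa\approx1.41$. At 5 at.% Se one then finds $T_\lambda\approx414$ K and $r\approx0.06$.

The Raman value $\phi\approx0.45$ at 473 K [1] corresponds to a mean slope $\phi_0'\approx1.4$. By Eq. (19), this slope is reduced by only about 8%. A shift of 18 K with little change of shape is consistent with the behavior described in Ref. [3].

## 7. Concluding Remarks

The different effects of As and Se on the λ-transition follow from their valence once rings are taken into account. Selenium carries the critical state to a lower temperature. Arsenic acts as a single chain end and obeys the area rule (14). In the cases covered by Theorem 1, it removes the singularity altogether. For comb weights it also raises the polymer content throughout the transition region, as the Raman curves indicate, and produces a separate miscibility gap.

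The qualitative conclusions do not rest on equal Raman cross sections for rings and polymer. If their ratio is a constant $\rho$, the measured intensity fraction is $\rho\phi/(1-\phi+\rho\phi)$, an increasing analytic function of $\phi$. A test of the coefficient in Eq. (14) does require $\rho$.

Some issues remain open. For $q\ge5$, the area rule holds for all admissible weights, but analyticity has been established only for comb weights and their small perturbations. The temperatures estimated in Section 5.3 depend on the lattice. The reported saturation of the apparent $T_\lambda$ beyond 2 at.% As [1,6] is not explained here. Equilibrated Raman measurements at and below 0.5 at.% As would test both the area rule and the predicted demixing.
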